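# Bol's inequality for Q-curvature without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li–Wei and Ghosh–Hyder proved sharp volume bounds for *radial* normal conformal metrics on $\mathbb R^n$ whose $Q$-curvature is bounded on one side. We prove a sharp lower bound for all normal metrics, with no symmetry and with an arbitrary finite curvature measure, and we characterize equality. This proves a conjecture of Li and Wei. We show that the upper bound fails without symmetry, even for arbitrarily pinched curvature. We also determine exactly which subgroups of $O(n)$ can replace radial symmetry in the two theorems of Ghosh and Hyder.

## 1. Introduction

Let $n\ge2$ and $\Lambda_1=2\gamma_n=(n-1)!\,|\mathbb S^n|$. For a finite signed Borel measure $\sigma$ on $\mathbb R^n$ put
$$\mathcal L\sigma(x)=\int\log\frac{1+|y|}{|x-y|}\,d\sigma(y).$$
The metric $e^{2U}|dx|^2$ is *normal* if $U=\mathcal L\sigma+\text{const}$. Its curvature measure is $(-\Delta)^{n/2}U=\gamma_n\sigma$. Throughout,
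$$\rho=\frac{e^{nU}}{\Lambda_1},\qquad m=\int\rho\,dx,\qquad \beta=\sigma(\mathbb R^n),$$
so the volume is $\Lambda=m\Lambda_1$.

Let $\alpha>-1$ and $Q\in L^\infty_{\rm loc}$. As in [GH], a *normal solution* of
$$(-\Delta)^{n/2}u=Q|x|^{n\alpha}e^{nu}$$
is a function with $(1+|Q|)|x|^{n\alpha}e^{nu}\in L^1$ and $u=\gamma_n^{-1}\mathcal L(Q|x|^{n\alpha}e^{nu})+\text{const}$. Then $U=u+\alpha\log|x|$ defines a normal metric with
$$\sigma=2Q\rho\,dx-\alpha\delta_0.\tag{1}$$

### Previous results

Ghosh and Hyder [GH, Theorems 1.1 and 1.2] proved that **radial** normal solutions satisfy
$$\text{(L)}\quad Q\le1\ \Rightarrow\ m\ge1+\alpha,\qquad\qquad \text{(U)}\quad Q\ge1\ \Rightarrow\ m\le1+\alpha,$$
with equality exactly when $Q\equiv1$. The case $\alpha=0$ is due to Li and Wei [LW], who conjectured that (L) then holds without symmetry. In that generality they obtained $m>1/2$, and they also treated some polynomial $Q$. I know of no better nonradial bound for $n\ge3$. Nonradial normal solutions exist even when $Q\equiv1$, for suitable $\alpha>0$ [LLWY].

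More is known for $n=2$. For $\alpha\le 0$, (L) follows from the Alexandrov–Bol isoperimetric inequality, as does the planar case of (2) below; see [CL, BC]. Lytchak [Ly] showed that (U) fails without symmetry when $n=2$ and $\alpha=0$.

### New results

**Theorem 1.** *Let $e^{2U}|dx|^2$ be a normal metric of finite volume on $\mathbb R^n$, $n\ge2$, and let $\omega=\sigma-2\rho\,dx$. Then*
$$m\ge 1-\omega^+(\mathbb R^n).\tag{2}$$
*Equality holds if and only if $\omega=a\delta_p$ for some $a\ge0$ and $p\in\mathbb R^n$. In that case $U$ is radial about a point.*

In unnormalized form, (2) reads $\Lambda+2\big((-\Delta)^{n/2}U-e^{nU}\big)^+(\mathbb R^n)\ge\Lambda_1$. Any number of conical singularities, of either sign, is allowed.

For the next result put
$$S(\alpha)=\tfrac12\big(1+\alpha+\operatorname{dist}(1+\alpha,2\mathbb Z)\big)=\min_{N=0,1,2,\dots}\max\{N,\,1+\alpha-N\}.$$

**Theorem 2.** *Consider all normal solutions with $Q\le1$, radial or not.*

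*(a) If $-1<\alpha\le0$, then $m\ge1+\alpha$, with equality if and only if $Q=1$ a.e.*

*(b) If $\alpha>0$, then $m>\max\{1,(1+\alpha)/2\}$.*

*(c) If $n=2$, then $m\ge S(\alpha)$.*

*(d) For all $n$ and $\alpha$, $\inf m\le S(\alpha)$.*

Thus (L) holds without symmetry exactly when $\alpha\le0$. The best constant is $S(\alpha)$ if $\alpha\le1$, if $\alpha$ is an odd integer, or if $n=2$. In the remaining cases I determine it only up to an additive error of at most $1/2$.

**Theorem 3.** *Let $\alpha>-1$ and $\varepsilon>0$, and let $X\subset\mathbb R^n\setminus\{0\}$ consist of $N\ge1$ points. There are two normal solutions, one with $1\le Q\le1+\varepsilon$ and one with $1-\varepsilon\le Q\le1$, that satisfy*
$$\big|m-\max\{N,\,1+\alpha-N\}\big|<\varepsilon.$$
*They are invariant under every orthogonal map preserving $X$, and they are smooth if $\alpha=0$.*

**Theorem 4.** *Let $G$ be a closed subgroup of $O(n)$.*

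*(a) If $G$ has no finite orbit on $\mathbb S^{n-1}$, then for all $\alpha>-1$ every $G$-invariant normal solution satisfies*
$$-2\int(Q-1)^+\rho\ \le\ m-(1+\alpha)\ \le\ 2\int(1-Q)^+\rho.$$
*Both (L) and (U) hold for these solutions, with equality if and only if $Q=1$ a.e.*

*(b) Suppose $G$ has an orbit of $N<\infty$ points on $\mathbb S^{n-1}$. Then, among $G$-invariant normal solutions, (L) fails for every $\alpha>N-1$. For every $\alpha>-1$, the volumes of those with $Q\ge1$ are unbounded.*

For example, in even dimensions, invariance under a single circle group with no nonzero fixed vector suffices for (L) and (U).

**Sources of the ideas.** Theorem 1 applies Talenti's symmetrization method [T] to the second-order identity (3) below. Its nonlocal right side can be handled by Riesz's inequality. The Pohozaev computation follows [X, LW, GH]. The initial ansatz in Theorem 3 is the familiar one from singular-limit constructions such as [BP]. Theorem 2(c) adapts the holonomy idea of Mondello and Panov [MP] to variable curvature.

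### Standard facts

A star denotes symmetric decreasing rearrangement.

* **Hardy–Littlewood and Riesz** [LL, Ch. 3]. For $f,g\ge0$ we have $\int fg\le\int f^*g^*$. Also, $\iint f(x)|x-y|^{-2}g(y)\,dx\,dy$ does not decrease when $f,g$ are replaced by $f^*,g^*$.
* **Pólya–Szegő and Brothers–Ziemer** [BZ]. If $0\le\varphi\in H^1(\mathbb R^n)$, then $\varphi^*\in H^1$ and $\|\nabla\varphi^*\|_2\le\|\nabla\varphi\|_2$. If equality holds and $\nabla\varphi^*\ne0$ a.e. on $\{0<\varphi^*<\operatorname{ess\,sup}\varphi\}$, then $\varphi$ is a translate of $\varphi^*$.
* **Radial solutions.** For every $\alpha>-1$ there is a locally Hölder continuous radial normal solution with $Q\equiv1$. For $n\ge3$ see [HMM, Theorem 1.2]; for $n=2$ it is explicit.
* **The sphere.** For $\alpha=0$ and $Q\equiv1$, the normal solutions are exactly the round metrics [X]. In particular, $b(x)=c_n(1+|x|^2)^{-n}$ with $c_n=2^n/|\mathbb S^n|$ satisfies $\int b=1$ and $2\mathcal Lb=-\log(1+|x|^2)+\text{const}$.

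## 2. Preliminaries

Write $\|\sigma\|=|\sigma|(\mathbb R^n)$. If $U=\mathcal L\sigma+\text{const}$, then $U\in W^{1,q}_{\rm loc}$ for $1\le q<n$, and in distributions
$$\nabla U(x)=-\int\frac{x-y}{|x-y|^2}\,d\sigma(y),\qquad 
-\Delta U=\mathcal K\sigma:=\begin{cases}(n-2)\,|\cdot|^{-2}*\sigma,&n\ge3,\\ 2\pi\sigma,&n=2.\end{cases}\tag{3}$$
The operator $\mathcal K$ is symmetric and preserves positivity. Taking Fourier transforms shows that $\nabla U$ determines $\sigma$.

**Lemma 5.** *The mean of $U$ over $\{|x|=r\}$ is $-(\beta+o(1))\log r$ as $r\to\infty$. If $m<\infty$, then $\beta\ge1$.*

*Proof.* The mean of $\log|x-y|$ over $\{|x|=r\}$ is $\log\max\{r,|y|\}+O(1)$, uniformly in $r$ and $y$. For $r\ge2$ the functions
$$y\mapsto\frac1{\log r}\log\frac{1+|y|}{\max\{r,|y|\}}$$
take values in $[-1,1]$, and they tend pointwise to $-1$. Dominated convergence gives the first claim. Jensen's inequality on spheres then gives the second. ∎

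**Lemma 6.** *Suppose $m<\infty$ and $\sigma=h\,dx-\alpha\delta_0$, with $h\in L^1$ and $\alpha\in\mathbb R$. Then $\rho\in L^3_{\rm loc}(\mathbb R^n\setminus\{0\})$, and*
$$\sup_z\int\frac{|x|}{|x-z|}\rho(x)\,dx<\infty.\tag{4}$$
*Moreover,*
$$m(1+\alpha-m)=\int k\,(h-2\rho)\,dz,\qquad k(z):=\int\frac{x\cdot(x-z)}{|x-z|^2}\rho(x)\,dx.\tag{5}$$

*Proof.* Choose $\delta\in(0,1/4)$ such that $|\sigma|(B_{2\delta|z|}(z))\le1/6$ for all $z\ne0$. This is possible because $h$ has small tails (for large $z$) and its integral is absolutely continuous (for bounded $z$).

Fix $z\ne0$ and put $r=\delta|z|$ and $B=B_r(z)$. On $B$ write $U=U_1+U_2$, where
$$U_1(x)=\int_{B_{2r}(z)}\log\frac{3r}{|x-y|}\,d\sigma(y).$$
By (3), $|\nabla U_2|\le\|\sigma\|/r$ on $B$, so $U_2$ has oscillation at most $2\|\sigma\|$ there. By Jensen's inequality,
$$e^{3n|U_1(x)|}\le\int\Big(\frac{3r}{|x-y|}\Big)^{n/2}d\nu(y)$$
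for a probability measure $\nu$. Hence the mean of $e^{3n|U_1|}$ over $B$ is at most $C$. It follows that the mean of $e^{nU_1}$ is at least $1/C$. Therefore
$$\Big(\frac1{|B|}\int_B\rho^3\Big)^{1/3}\le \frac C{|B|}\int_B\rho\le Cmr^{-n},$$
with $C$ independent of $z$. Since $3/2<n$, Hölder's inequality bounds the part of (4) over $B$ by $Cm$. Outside $B$ we have $|x|\le(1+1/\delta)|x-z|$. This proves (4).

Since $\nabla U\in L^{3/2}_{\rm loc}$, we have $\rho\in W^{1,1}_{\rm loc}(\mathbb R^n\setminus\{0\})$ and $\nabla\rho=n\rho\nabla U$. By (3) and (4), $|x||\nabla\rho|\in L^1$. Integrate by parts with dyadic cutoffs $\chi$ at $0$ and at $\infty$. The error $\int\rho\,x\cdot\nabla\chi$ tends to zero because $\rho\in L^1$. This gives
$$m=-\int\rho\,x\cdot\nabla U=\int k\,d\sigma=\int kh-\alpha m.$$
Finally,
$$\frac{x\cdot(x-z)}{|x-z|^2}+\frac{z\cdot(z-x)}{|x-z|^2}=1,\tag{6}$$
so $2\int k\rho=m^2$. This proves (5). ∎

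In particular, $Q=1$ a.e. implies $m=1+\alpha$.

## 3. Proof of Theorem 1

Put $a=\omega^+(\mathbb R^n)$.

**Step 1: an energy inequality.** For real numbers $s<t\le\operatorname{ess\,sup}U$, let $T(v)=\min\{(v-s)^+,t-s\}$ and $\varphi=T(U)$. We claim that $\varphi\in H^1(\mathbb R^n)$ and
$$\int|\nabla\varphi|^2\le2\int\rho\,\mathcal K\varphi+a\|\mathcal K\varphi\|_\infty.\tag{7}$$

Let $U_\epsilon,\sigma_\epsilon,\rho_\epsilon$ be the convolutions with a standard mollifier, and let $\varphi_\epsilon=T(U_\epsilon)$. By Jensen's inequality, $e^{nU_\epsilon}\le\Lambda_1\rho_\epsilon$. Thus $E_\epsilon=\{U_\epsilon>s\}$ has finite measure, and $0\le\varphi_\epsilon\le C\rho_\epsilon$. Since $\varphi_\epsilon\to\varphi$ a.e. and $\rho_\epsilon\to\rho$ in $L^1$, we get $\varphi_\epsilon\to\varphi$ in $L^1$. As these functions are uniformly bounded, they converge in every $L^q$ with $1\le q<\infty$.

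Test $-\Delta U_\epsilon=\mathcal K\sigma_\epsilon$ with $\varphi_\epsilon\,\chi(\cdot/R)$, where $\chi$ is a cutoff equal to $1$ near $0$. By (3),
$$\int_{E_\epsilon}|\nabla U_\epsilon|\le C\|\sigma\|\,|E_\epsilon|^{1-1/n},$$
so the term containing $\nabla\chi$ is $O(1/R)$. Let $R\to\infty$ and use $\sigma\le2\rho\,dx+\omega^+$ to obtain
$$\int|\nabla\varphi_\epsilon|^2=\int\sigma_\epsilon\,\mathcal K\varphi_\epsilon\le2\int\rho_\epsilon\,\mathcal K\varphi_\epsilon+a\|\mathcal K\varphi_\epsilon\|_\infty.$$

For $n\ge3$ we have $\|\mathcal K\psi\|_\infty\le C(\|\psi\|_1+\|\psi\|_4)$. So the integrals converge absolutely, and $\mathcal K\varphi_\epsilon\to\mathcal K\varphi$ uniformly. For $n=2$ the convergence is bounded and a.e., and $\|\varphi_\epsilon\|_\infty\le t-s=\|\varphi\|_\infty$. In both cases, lower semicontinuity of the Dirichlet integral gives (7).

**Step 2: comparison with a radial potential.** Define the finite nonincreasing function $V$ on $(0,\infty)$ by $\rho^*(x)=e^{nV(|x|)}/\Lambda_1$. Then $\varphi^*=T(V)$. This function lies in $H^1$ for all admissible $s,t$, so $V$ is locally absolutely continuous. Put
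$$\mu=2\rho^*dx+a\delta_0,\qquad W=\mathcal L\mu.$$
The function $W$ is radial. It is $C^1$ away from $0$, because $\rho^*$ is locally bounded there. Integrating $-\Delta W=\mathcal K\mu$ over balls shows that $W'(r)<0$.

Let $0<r_1<r_2$ with $V(r_1)>V(r_2)$, and take $t=V(r_1)$ and $s=V(r_2)$. Then $\varphi^*$ is continuous, is constant on $B_{r_1}$, and vanishes outside $B_{r_2}$. We have
$$\int\rho\,\mathcal K\varphi\le\int\rho^*\mathcal K\varphi^*,\qquad \|\mathcal K\varphi\|_\infty\le\mathcal K\varphi^*(0).$$
For $n\ge3$ these are the Riesz and Hardy–Littlewood inequalities. For $n=2$ they follow from equimeasurability. Together with Pólya–Szegő and (7), they give
$$\int|\nabla\varphi^*|^2\le\int|\nabla\varphi|^2\le\int\mathcal K\varphi^*\,d\mu=\int\nabla\varphi^*\cdot\nabla W.\tag{8}$$
Thus
$$\int_{r_1}^{r_2}|V'|^2r^{n-1}dr\le\int_{r_1}^{r_2}|V'||W'|\,r^{n-1}dr.$$
This is trivially true also when $V(r_1)=V(r_2)$. By Lebesgue differentiation,
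$$0\le-V'\le-W'\quad\text{a.e. on }(0,\infty).\tag{9}$$

**Step 3: the inequality.** By monotonicity, $r^n\rho^*(r)\le C\int_{r/2<|x|<r}\rho^*$. Hence $r^n\rho^*(r)$ is bounded and tends to $0$ as $r\to0$ and as $r\to\infty$. The bound shows that $\rho^*$ satisfies (4): split the integral at $|x-z|=|z|/2$.

Now integrate by parts in $r$, and then use (9), (3) and (6):
$$m=-\int|x|V'\rho^*\,dx\le-\int\rho^*\,x\cdot\nabla W\,dx
=\iint\frac{x\cdot(x-z)}{|x-z|^2}\rho^*(x)\,dx\,d\mu(z)=m^2+am.\tag{10}$$
Since $m>0$, we get $m\ge1-a$.

**Step 4: equality.** Suppose $m=1-a$. Since $\rho^*>0$, (9) and (10) force $V'=W'<0$ a.e. Then equality holds throughout (8). By Brothers–Ziemer, each $\varphi$ in Step 2 is a translate of $\varphi^*$.

Take $r_1=1/j$ and $r_2=j$ for $j\ge2$. The center $p$ does not depend on $j$, since it is the center of the ball $\{U>V(1)\}$. Letting $j\to\infty$ gives
$$U=V(|\cdot-p|)=W(\cdot-p)+\text{const}\quad\text{a.e.}$$
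Since $\nabla U$ determines $\sigma$, we conclude that $\sigma=2\rho\,dx+a\delta_p$.

Conversely, suppose $\omega=a\delta_p$ with $a\ge0$. Translate $p$ to $0$. Lemma 6, with $h=2\rho$ and $\alpha=-a$, gives $m=1-a$. ∎

## 4. Proof of Theorem 3

We construct an approximate solution and then correct it once by a logarithmic potential. The remaining error is absorbed into $Q$.

Write $X=\{\xi_1,\dots,\xi_N\}$ and $\theta=1+\alpha-2N$. The target value of $m$ is $N+\theta^+$. Fix $d>0$ and $R>1$ such that the balls $B_{2d}(\xi_j)$ are disjoint and lie in $B_{R/2}\setminus\{0\}$. Let $\lambda\to0^+$. Below, $C$ and $\tau$ are positive constants independent of $\lambda$, and $\tau$ may decrease from line to line. Put
$$\|f\|_*=\int|f(x)|\log(2+|x|)\,dx.$$

**Step 1: the background.** We define positive radial functions $f_0$ and $H$.

* If $\theta\le0$, put $\eta=\sqrt\lambda$, $f_0=\eta b$ and $H=(1+|x|^2)^{-n\eta}$.
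* If $\theta>0$, let $F$ be the density $\rho$ of a radial normal solution with $Q\equiv1$ and with $\theta-1$ in place of $\alpha$. After a dilation, $F=c_n|x|^{n(\theta-1)}H_1$, where $H_1$ is locally Hölder continuous and $H_1(0)=1$. Lemma 6 gives $\int F=\theta$. Lemma 5 then gives $F=|x|^{-n(1+\theta)+o(1)}$ at infinity. With $\ell=\lambda^{1/\theta}$, put
$$H(x)=H_1(\ell x),\qquad f_0(x)=\ell^nF(\ell x)=c_n\lambda^n|x|^{n(\theta-1)}H(x).$$

In both cases $\frac1n\log H=2\mathcal Lf_0+\text{const}$, and
$$\int f_0\to\theta^+,\qquad \sup_{B_R}|H-1|+\int_{B_R}f_0\le C\lambda^\tau,\qquad\|f_0\|_*\le C\log\frac1\lambda.\tag{11}$$

**Step 2: the approximate solution.** Define
$$\lambda_j=\lambda|\xi_j|^\alpha\prod_{i\ne j}|\xi_i-\xi_j|^{-2},\qquad b_j=\frac{c_n\lambda_j^n}{(\lambda_j^2+|x-\xi_j|^2)^n},$$
$$f=f_0+\sum_{j=1}^Nb_j,\qquad \rho_0=c_n\lambda^n|x|^{n\alpha}H\prod_{j=1}^N(\lambda_j^2+|x-\xi_j|^2)^{-n}.$$
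Then
$$\tfrac1n\log\rho_0=\mathcal L(2f\,dx-\alpha\delta_0)+\text{const}.\tag{12}$$
We claim that
$$\|\rho_0-f\|_*\le C\lambda^\tau.\tag{13}$$

The part of $b_j$ outside $B_d(\xi_j)$ has norm $O(\lambda^n)$. The part of $f_0$ in $B_R$ is controlled by (11). It remains to check the following regions.

* On $B_d(\xi_j)$, the choice of $\lambda_j$ gives $|\rho_0-b_j|\le C(|x-\xi_j|+\lambda^\tau)b_j$. Also $\int|x-\xi_j|b_j=O(\lambda)$, because $n\ge2$.
* On the rest of $B_R$, we have $\rho_0\le C\lambda^n|x|^{n\alpha}$, whose integral is $O(\lambda^n)$.
* Outside $B_R$, if $\theta\le0$, we have $\rho_0\le C\lambda^n|x|^{-n-2n\eta}$. This contributes at most $C\lambda^n\eta^{-2}\le C\lambda$. Also $\|f_0\|_*=O(\eta)$.
* Outside $B_R$, if $\theta>0$, we have $|\rho_0-f_0|\le Cf_0/|x|$. With $s=\min\{1/2,\theta\}$, this contributes at most $C\int|x|^{-s}f_0=C\ell^s\int|x|^{-s}F=O(\ell^s)$.

This proves (13).

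**Step 3: the correction.** Put $\kappa=\int f/\int\rho_0=1+O(\lambda^\tau)$ and
$$E=\kappa\rho_0-f=\kappa(\rho_0-f)+(\kappa-1)f.$$
Then $\int E=0$, and $\|E\|_*\le C\lambda^\tau$ by (11) and (13).

Fix $q>1$ such that $|x|^{n\alpha}\in L^q_{\rm loc}$ and, if $\theta>0$, such that $F\in L^q$. On $B_R$ we have $\rho_0\le C\lambda^{-n}|x|^{n\alpha}$. With the exterior bounds above, this gives $\|E\|_q\le C\lambda^{-n}$.

Define the continuous function
$$\psi(x)=-2\int\log|x-y|\,E(y)\,dy=-2\int\log\frac{|x-y|}{1+|x|}\,E(y)\,dy.$$
The triangle inequality gives
$$\Big|\log\frac{|x-y|}{1+|x|}\Big|\le\log(2+2|y|)+\log^+\frac1{|x-y|}.$$
Split the integral of the last term at $|x-y|=\lambda^{2q'}$, where $q'$ is the conjugate exponent, and use Hölder's inequality on the inner ball. We get
$$\|\psi\|_\infty\le C\log\frac1\lambda\,\big(\|E\|_*+\lambda^{2n}\|E\|_q\big)\longrightarrow0.$$

Finally, set $\rho=\rho_0e^{n\psi}$ and $Q=\kappa e^{-n\psi}$. By (12),
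$$\tfrac1n\log\rho=\mathcal L(2\kappa\rho_0\,dx-\alpha\delta_0)+\text{const}=\mathcal L(2Q\rho\,dx-\alpha\delta_0)+\text{const}.$$
So $u=\frac1n\log(\Lambda_1\rho)-\alpha\log|x|$ is an exact normal solution. It satisfies $\|Q-1\|_\infty\to0$ and $m\to N+\theta^+$.

Adding a constant to $u$ replaces $(\rho,Q)$ by $(c\rho,Q/c)$. The choices $c=\inf Q$ and $c=\sup Q$ give the two required solutions. Every step respects the orthogonal symmetries of $X$. If $\alpha=0$, then $\theta<0$ and $E$ is smooth, so $\psi$, $u$ and $Q$ are smooth. ∎

## 5. Proof of Theorem 2

By (1), $\omega=2(Q-1)\rho\,dx-\alpha\delta_0$.

**(a)** Here $\omega^+=|\alpha|\delta_0$. Theorem 1 gives both the inequality and its equality case.

**(b)** Here $\omega\le0$ and $\omega\ne0$, so Theorem 1 gives $m>1$. By Lemma 5,
$$2m\ge2\int Q\rho=\beta+\alpha\ge1+\alpha.$$
Equality would force $Q=1$ a.e. Then $m=1+\alpha$ by Lemma 6, which contradicts $2m=1+\alpha$.

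**(d)** For $\alpha\le0$, use the radial solution with $Q\equiv1$. For $\alpha>0$, the minimum defining $S(\alpha)$ is attained at some $N\ge1$, and Theorem 3 applies.

**(c)** Write $x=e^t(\cos\phi,\sin\phi)$ and $w=U+t$. On the cylinder, $-\Delta w=Qe^{2w}$ and $\iint e^{2w}=4\pi m$. By Lemma 6 and elliptic regularity, $w\in W^{2,3}_{\rm loc}\subset C^1$. Its angular mean satisfies $\bar w'(t)=1-\sigma(B_{e^t})$. This tends to $1+\alpha$ as $t\to-\infty$, and to $1-\beta$ as $t\to+\infty$.

Using the quaternion units $\mathbf i,\mathbf j,\mathbf k$, put
$$A=\tfrac12(e^w\mathbf i-w_\phi\mathbf k),\qquad B=\tfrac12(e^w\mathbf j+w_t\mathbf k).$$
Direct computation gives
$$\Omega:=B_t-A_\phi+[A,B]=\tfrac12(\Delta w+e^{2w})\mathbf k.$$
Let $Y(t,\phi)\in\mathbb S^3$ solve $Y_\phi=-BY$ with $Y(t,0)=1$. Put $M(t)=Y(t,2\pi)$ and $\vartheta(t)=\operatorname{dist}_{\mathbb S^3}(M(t),1)$.

For smooth $w$ we have $\partial_\phi\big(Y^{-1}(Y_t+AY)\big)=-Y^{-1}\Omega Y$. Hence
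$$\big|M'+[A(t,0),M]\big|\le\int_0^{2\pi}|\Omega|\,d\phi.$$
If $Z(t)\in\mathbb S^3$ solves $Z'=-A(t,0)Z$, the left side is the speed of the curve $Z^{-1}MZ$. Conjugation preserves the distance to $1$, so
$$|\vartheta(t_2)-\vartheta(t_1)|\le\int_{t_1}^{t_2}\!\!\int_0^{2\pi}|\Omega|\,d\phi\,dt.$$
By approximation this holds for $w\in W^{2,3}_{\rm loc}$. For our solution, the right side is at most
$$\tfrac12\iint(1-Q)e^{2w}=\pi(2m-\alpha-\beta).$$

Duhamel's formula gives $|M(t)-e^{-\pi\bar w'(t)\mathbf k}|\le\frac12\int_0^{2\pi}e^w\,d\phi$. Since $e^{2w}$ is integrable, this bound tends to zero along sequences $t_1\to-\infty$ and $t_2\to+\infty$. The distance from $e^{\pi s\mathbf k}$ to $1$ is $\pi\operatorname{dist}(s,2\mathbb Z)$. Therefore
$$\operatorname{dist}(1+\alpha,2\mathbb Z)-\operatorname{dist}(\beta-1,2\mathbb Z)\le2m-\alpha-\beta.$$
By Lemma 5, $\operatorname{dist}(\beta-1,2\mathbb Z)\le\beta-1$. Hence $m\ge S(\alpha)$. ∎

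## 6. Proof of Theorem 4

The main point is that the kernel in (5) becomes nonnegative after averaging over $G$.

**Lemma 7.** *Let $G\subset O(n)$ be a compact connected group with no nonzero fixed vector, and let $dg$ be its Haar probability measure. If $|x|\ne|z|$, then*
$$\int_G\frac{\big||x|^2-|z|^2\big|}{|gx-z|^2}\,dg\le1.$$

*Proof.* Let $P_r(t)=\dfrac{1-r^2}{1-2rt+r^2}$ for $0\le r<1$ and $|t|\le1$. By homogeneity, it suffices to show that, for unit vectors $x,z$,
$$\int_GP_r(f)\,dg\le1,\qquad f(g)=\langle gx,z\rangle.\tag{14}$$

Let $X_i$ be an orthonormal basis of the Lie algebra of $G$ for the trace inner product. The Casimir operator $-\sum X_i^2$ is symmetric and commutes with $G$. It is positive definite, because $G$ is connected and fixes no nonzero vector.

First suppose that $x$ and $z$ lie in one eigenspace, with eigenvalue $c>0$. Let $D_i$ be differentiation along $s\mapsto e^{sX_i}g$. Then $-\sum D_i^2f=cf$. Also $D_if=\langle X_igx,z\rangle$, $X_igx\perp gx$, and $\sum|X_igx|^2=c$. Hence
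$$\sum(D_if)^2\le c(1-f^2).$$
For any smooth nondecreasing $J$, integration by parts on $G$ now gives
$$\int_GfJ(f)=\frac1c\int_GJ'(f)\sum(D_if)^2\le\int_G(1-f^2)J'(f).$$
Take $J(t)=2\int_0^r\frac{ds}{1-2st+s^2}$, which is nondecreasing. It satisfies
$$tJ(t)-(1-t^2)J'(t)=P_r(t)-1,$$
because both sides vanish at $r=0$ and have $r$-derivative $\frac{2t(1+r^2)-4r}{(1-2rt+r^2)^2}$. This proves (14) in this case.

In general, decompose $x=\sum x_j$ and $z=\sum z_j$ into eigenspace components. Then $f=\sum|x_j||z_j|f_j$, where each $f_j$ is of the type just treated and $\sum|x_j||z_j|\le1$. Since $P_r$ is convex and $P_r(0)\le1$, (14) follows. ∎

**Proof of (a).** The identity component of $G$ has finite index, so a nonzero vector fixed by it would have a finite $G$-orbit. We may therefore replace $G$ by this component and apply Lemma 7. We have
$$\frac{gx\cdot(gx-z)}{|gx-z|^2}=\frac12+\frac{|x|^2-|z|^2}{2|gx-z|^2}.$$
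The $G$-average of this expression lies in $[0,\frac12]$ if $|x|<|z|$, and in $[\frac12,1]$ if $|x|>|z|$. Since $\rho$ is $G$-invariant, Fubini's theorem, justified by (4), gives
$$0<\tfrac12\int_{|x|>|z|}\rho\,dx\le k(z)\le m.$$
By (5),
$$m-(1+\alpha)=\frac2m\int k\,(1-Q)\rho.$$
All assertions of (a) follow.

**Proof of (b).** Apply Theorem 3 with $X$ equal to the finite orbit. If $\alpha>N-1$, then $\max\{N,1+\alpha-N\}<1+\alpha$, so (L) fails. Next take $X$ to be a union of $j$ distinct dilates of the orbit. This gives $G$-invariant solutions with $Q\ge1$ and $m>jN-\varepsilon$, for every $j$. ∎

## 7. The conjectures of Li and Wei

Theorem 2(a) with $\alpha=0$ proves the conjecture for normal metrics stated in the first version of [LW]. The revised version states two conjectures in terms of scalar curvature. Both follow.

**Corollary 8** ([LW, Conjectures 1 and 2]). *Let $n\ge4$ be even. Let $g=e^{2v}|dx|^2$ be a smooth metric on $\mathbb R^n$, and put $Q_g=e^{-nv}(-\Delta)^{n/2}v$. Assume that $Q_ge^{nv}\in L^1$ and that the scalar curvature is nonnegative near infinity.*

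1. *If $Q_g\le(n-1)!$, then $\operatorname{Vol}(g)\ge|\mathbb S^n|$.*
2. *If $Q_g\ge(n-1)!$, then $\operatorname{Vol}(g)\le|\mathbb S^n|$.*

*In either case, equality holds if and only if $v=\log\frac{2\lambda}{\lambda^2+|x-p|^2}$ for some $\lambda>0$ and $p\in\mathbb R^n$.*

*Proof.* Under these hypotheses $g$ is normal. This is the Chang–Qing–Yang criterion, in the form stated in [LW, Section 2]. Put $U=v+\frac1n\log(n-1)!$ and $Q=Q_g/(n-1)!$, so that $m=\operatorname{Vol}(g)/|\mathbb S^n|$.

Part 1 is trivial if $m=\infty$. Otherwise it is Theorem 2(a).

For part 2, the function $e^{(n-2)U/2}$ is positive and superharmonic near infinity. By the maximum principle it is at least $c|x|^{2-n}$ there, for some $c>0$. Lemma 5 gives $\beta\le2$, so $m\le\int Q\rho=\beta/2\le1$.

In both parts equality forces $Q\equiv1$, and the classification of normal solutions completes the proof. ∎

By Theorem 3, the scalar curvature hypothesis in part 2 cannot be weakened to normality, even if $(n-1)!\le Q_g\le(n-1)!+\varepsilon$.
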